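\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcc}{\mathcal C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Sharp comparison of diffusion mechanisms\\ for persistence and spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study periodic KPP equations with $q$-diffusion, a family which contains the Fickian ($q=0$), Stratonovich ($q=1/2$) and Fokker-Planck ($q=1$) laws. Boutillon, Kim and Roques proved that each $q\neq0$ can do better or worse than $q=0$, depending on the growth rate $r$ and the diffusion coefficient $D$.

We give the sharp form of this result for fixed $D$. For any two exponents, we determine exactly which triples (the two principal eigenvalues and the ratio of the two spreading speeds) occur as $r$ varies. For any finite set of exponents, every ranking for persistence occurs together with every ranking for spreading. For fixed $r$, the comparison of the speeds had been left open. We show that, for two exponents, all pairs of rankings occur as soon as $r$ is nonconstant and positive somewhere. We also find the exact joint range of the principal eigenvalues for nonzero exponents, and that of the speeds when $r$ changes sign. Finally, for constant $r$, the inverse of the speed is strictly convex in $q$.
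\end{abstract}

\section{Introduction}

This paper deals with the family of equations
\begin{equation}\label{eq:main}
\partial_tu=\partial_x\big(D(x)^{1-q}\partial_x(D(x)^qu)\big)+f(x,u),\qquad t>0,\ x\in\R,
\end{equation}
where $q\in\R$, the coefficients are $1$-periodic in $x$, and $f$ is of KPP type with growth rate $r(x)=\partial_uf(x,0)$. The exponent $q$ records how individuals respond to the heterogeneity of the medium. The values $0$, $1/2$ and $1$ give the Fickian, Stratonovich and Fokker-Planck laws; see \cite{AlfGil22,BKR} for the underlying random walks. Two numbers summarize the large-time behavior of \eqref{eq:main}: a principal eigenvalue $k_q^0[r;D]$, called the \emph{ability of persistence} in \cite{BKR}, and the spreading speed $c_q^*[r;D]$.

The closest earlier work is that of Boutillon, Kim and Roques. For $q\ne0$, they prove the following \cite[Theorem 3.1]{BKR}. Given a nonconstant $D$, some $r$ makes both $k_q^0$ and $c_q^*$ smaller than their Fickian counterparts, and another $r$ makes both larger. Given a nonconstant $r$, the difference $k_q^0-k_0^0$ takes both signs as $D$ varies. They point out two limits of their method. For two general exponents, it only yields examples in which the exponent of larger modulus loses. For fixed $r$, it compares the speeds only after a constant has been subtracted from $r$. They also show that, for constant $r$, the speed is symmetric about $q=1/2$ and maximal there. This last property had been observed numerically in \cite{BenMal16}, and rests on Nadin's result that gradient drifts slow down propagation \cite{Nad11}.

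For equations with a drift $b$, Boutillon, Hamel and Roques \cite[Proposition 2.1]{BHR} show that some $r$ distinguishes a nonzero drift of mean zero from its opposite, in both persistence and speed. They also show that changing $r$ may raise the principal eigenvalue and lower the speed \cite[Theorem 2.6]{BHR}. The latter result compares two environments, whereas we compare several diffusion laws in the same environment.

\paragraph{Problematic of this work.}
These results provide examples of inequalities. We ask instead for the set of all possible outcomes. How far apart can two diffusion laws be? Can the law which is better for persistence be the slower one? Is any ranking of several laws forbidden? For fixed $D$, we obtain a necessary and sufficient condition for two laws, and we show that no pair of rankings is forbidden for any number of laws. For fixed $r$, we settle the question of the speeds, and we show that some rankings of three laws may be forbidden.

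\paragraph{Layout.}
Section~\ref{s:standard} fixes the setting and recalls the known facts that we use. The theorems and their main ingredients are stated in Section~\ref{s:results} and discussed in Section~\ref{s:discussion}. All proofs are in Section~\ref{s:proofs}.

\section{Main assumptions and standard properties}\label{s:standard}

\subsection{Assumptions}

``Periodic'' always means $1$-periodic, and $\int$ denotes the integral over $[0,1]$. As in \cite{BKR}, $r\in\mcc^{0,\alpha}(\R)$ and $D\in\mcc^{2,\alpha}(\R)$ are periodic, and $D>0$. The quantities studied below depend on $f$ only through $r$, so one may take $f(x,u)=u(r(x)-u)$. All the coefficients whose existence is asserted in our theorems can be taken of class $\mcc^\infty$. We write
\[r_-:=\min r,\qquad r_+:=\max r,\qquad \bar r:=\int r.\]

\subsection{Standard persistence and spreading properties}

For $\lambda\in\R$, let $k_q^\lambda[r;D]$ be the unique real $k$ for which
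\[\big(D^{1-q}(D^q\psi)'\big)'+r\psi=k\psi\]
has a solution $\psi>0$ with $e^{\lambda x}\psi$ periodic. The population persists exactly when $k_q^0[r;D]>0$. It then spreads at the speed given by the Freidlin-G\"artner formula (see \cite[Section 2]{BKR} and the references there):
\begin{equation}\label{eq:FG}
c_q^*[r;D]=\min_{\lambda>0}\frac{k_q^\lambda[r;D]}{\lambda}>0.
\end{equation}
When $k_q^0[r;D]\le0$, we set $c_q^*[r;D]:=0$. We will use three results of \cite{BKR}.

\begin{proposition}[{\cite[Propositions 3.3 and 3.5, Theorem 3.6]{BKR}}]\label{p:BKR}
Let $q,\lambda\in\R$.
\begin{enumerate}[label=(\roman*)]
\item $k_q^\lambda[r;D]=k_0^\lambda[r-h_q;D]$, where $\displaystyle h_q:=-\frac q2D''+\frac{q^2}{4}\frac{(D')^2}{D}$.
\item $k_q^0[r;BD]\to\int rD^{-q}\big/\int D^{-q}$ as the constant $B$ tends to $+\infty$.
\item If $r$ is a positive constant, then $c_q^*[r;D]=c_{1-q}^*[r;D]$.
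\end{enumerate}
\end{proposition}

\section{Results}\label{s:results}

We first fix $D$ and let $r$ vary. We then fix $r$ and let $D$ vary. Last, we describe constraints on the speeds which hold for every $D$ when $r$ is positive.

\subsection{Fixed diffusion coefficient \texorpdfstring{$D$}{D}}

Let $D$ be nonconstant and $p\neq q$. With $\omega=(p+q)/2$, we have
\[h_p-h_q=\frac{q-p}{2}\,D^{\omega}\big(D^{-\omega}D'\big)'.\]
The function $D^{-\omega}D'$ is periodic and nonconstant, so $h_p-h_q$ changes sign. Hence
\[M_{p,q}:=\max\,(h_p-h_q)>0\qquad\text{and}\qquad M_{q,p}=-\min\,(h_p-h_q)>0.\]
For $0<x<y$, we set
\[\Phi(x,y):=\begin{cases}y&\text{if }y\le2x,\\ 2\sqrt{x(y-x)}&\text{if }y\ge2x.\end{cases}\]
Our main result describes all the ways in which two diffusion laws can compare.

\begin{theorem}\label{t:range}
Let $D$ be nonconstant, let $p\ne q$ be real numbers, and let $a,b,\tau>0$. There exists $r$ such that
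\[k_p^0[r;D]=a,\qquad k_q^0[r;D]=b,\qquad \frac{c_q^*[r;D]}{c_p^*[r;D]}=\tau\]
if and only if
\begin{equation}\label{eq:range}
-M_{q,p}<b-a<M_{p,q}\qquad\text{and}\qquad \frac{b}{\Phi(a,b+M_{q,p})}<\tau<\frac{\Phi(b,a+M_{p,q})}{a}.
\end{equation}
In that case, $c_p^*[r;D]$ can in addition be given any small enough positive value.
\end{theorem}

Since $\Phi(x,y)>x$, the open set defined by \eqref{eq:range} contains every point $(a,a,1)$. Thus the signs of $k_q^0-k_p^0$ and $c_q^*-c_p^*$ can be chosen independently. Items $(i)$ and $(ii)$ of \cite[Theorem 3.1]{BKR} correspond to $p=0$ and two equal signs.

As an example, take $D(x)=(2+\cos2\pi x)^2$. Then $h_0-h_1=\sqrt D\,(\sqrt D)''$ has range $[-12\pi^2,4\pi^2]$, so the possible values of $k_1^0-k_0^0$ form the interval $(-12\pi^2,4\pi^2)$. Among the growth rates for which $k_0^0=k_1^0=a$, with $a\ge12\pi^2$, the ratio $c_1^*/c_0^*$ takes exactly the values strictly between $a/(a+12\pi^2)$ and $1+4\pi^2/a$.

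The independence of the two comparisons extends to any number of laws.

\begin{theorem}\label{t:many}
Let $D$ be nonconstant, let $q_1,\dots,q_n$ be distinct real numbers ($n\ge2$), and let $\kappa>0$. There is $\eps>0$ with the following property. If $|a_i-\kappa|<\eps$ and $|\tau_i-1|<\eps$ for all $i$, then for every small enough $\gamma>0$ there exists $r$ such that
\[k_{q_i}^0[r;D]=a_i\quad\text{and}\quad c_{q_i}^*[r;D]=\gamma\tau_i,\qquad i=1,\dots,n.\]
In particular, any ranking of the $k_{q_i}^0$ and any ranking of the $c_{q_i}^*$, with or without ties, are produced by a single $r$.
\end{theorem}

Let us describe the tools. The necessity of \eqref{eq:range} comes from the convexity of $k_q^\lambda$ with respect to $\lambda^2$, which follows from a formula of Nadin \cite{Nad10}. For the existence statements, we add to $r$ a rapidly oscillating term. This term replaces $D$, in the operator $(D\psi')'+(r-h_q)\psi$, by a small effective diffusivity of our choice, and leaves all the potentials $h_q$ unchanged. The problem then becomes finite-dimensional, as follows.

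Fix $q_1,\dots,q_n$, finitely many distinct points $x_j\in\R/\Z$, and numbers $z_j\ge0$. For $a\in(0,\infty)^n$ and a \emph{weight} $w=(w_j)$, that is, a nonzero vector with nonnegative entries, set
\begin{equation}\label{eq:S}
\begin{aligned}
g_{ij}(a)&:=z_j+a_i+h_{q_i}(x_j)-\min_l\big(a_l+h_{q_l}(x_j)\big)\ge0,\\
S_i(a,w)&:=\sup_{E\ge0}\frac{1}{a_i+E}\sum_jw_j\sqrt{E+g_{ij}(a)}.
\end{aligned}
\end{equation}
The functions $S_i$ are positive, continuous, and homogeneous of degree one in $w$.

\begin{proposition}\label{p:real}
Let $a,\tau\in(0,\infty)^n$. Assume that:
\begin{enumerate}[label=(\alph*)]
\item for each $i$, there is $y_i\in\R/\Z$, different from all the $x_j$, such that $a_i+h_{q_i}(y_i)<a_l+h_{q_l}(y_i)$ for all $l\ne i$;
\item there is a continuous family of weights $w(t)$, $t=(t_2,\dots,t_n)\in[-1,1]^{n-1}$, such that for each $i\ge2$ the number $\tau_iS_i(a,w(t))-\tau_1S_1(a,w(t))$ is positive when $t_i=1$ and negative when $t_i=-1$.
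\end{enumerate}
Then, for every small enough $\gamma>0$, there is a smooth $r$ such that $k_{q_i}^0[r;D]=a_i$ and $c_{q_i}^*[r;D]=\gamma\tau_i$ for all $i$.
\end{proposition}

\subsection{Fixed growth rate \texorpdfstring{$r$}{r}}

The next theorem extends items $(iii)$ and $(iv)$ of \cite[Theorem 3.1]{BKR} to the speeds and to all pairs of exponents.

\begin{theorem}\label{t:two}
Let $r$ be nonconstant with $r_+>0$, and let $p\ne q$. As $D$ ranges over the coefficients for which $k_p^0[r;D]>0$ and $k_q^0[r;D]>0$, the pair
\[\big(k_q^0[r;D]-k_p^0[r;D],\ c_q^*[r;D]-c_p^*[r;D]\big)\]
covers a neighborhood of $(0,0)$. In particular, all combinations of signs occur.
\end{theorem}

Both assumptions on $r$ are necessary. If $r$ is constant, then $k_q^0=r$ for all $q$. If $r_+\le0$, the population never persists. The proof is a perturbation of a well-chosen constant $D$. Far from constants, we obtain global statements.

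\begin{theorem}\label{t:box}
Let $r$ be nonconstant, let $q_1,\dots,q_n$ be distinct and nonzero, and let $D$ vary.
\begin{enumerate}[label=(\roman*)]
\item The range of $(k_{q_i}^0[r;D])_{i}$ is exactly $(r_-,r_+)^n$.
\item The range of $(k_{q_i}^0[r;D]-k_0^0[r;D])_{i}$ contains $(r_--\bar r,r_+-\bar r)^n$. Hence every ranking for persistence occurs, Fickian diffusion included.
\item If $r_-<0<r_+$, then $(c_{q_i}^*[r;D])_{i}$ takes every value in $(0,\infty)^n$.
\end{enumerate}
\end{theorem}

Here we use the limit in Proposition~\ref{p:BKR}~$(ii)$, as is done in \cite{BKR} for one exponent. The new point is that a single $D$ can make the $n$ densities $D^{-q_i}$ concentrate at $n$ prescribed places.

\subsection{Constraints on the speeds for positive \texorpdfstring{$r$}{r}}

\begin{theorem}\label{t:rigid}
Let $D$ be nonconstant and $r_->0$.
\begin{enumerate}[label=(\roman*)]
\item If $r$ is constant, then $q\mapsto1/c_q^*[r;D]$ is strictly convex on $\R$. Consequently, $c_q^*[r;D]<c_p^*[r;D]$ if and only if $|q-\frac12|>|p-\frac12|$.
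\item If $|q-\frac12|\ge|p-\frac12|$, then $c_q^*[r;D]\le(r_+/r_-)\,c_p^*[r;D]$.
\item If $3r_+<4r_-$ and $p<\frac12<q$, then $c_{1/2}^*[r;D]>\min\big(c_p^*[r;D],c_q^*[r;D]\big)$.
\end{enumerate}
\end{theorem}

Item $(i)$ strengthens the maximality of $c_{1/2}^*$ in \cite[Theorem 3.6]{BKR}, and proves the monotonicity on each side of $1/2$ seen in \cite[Figure 1]{BKR}. Item $(ii)$ shows that Theorem~\ref{t:box}~$(iii)$ fails for positive $r$ when $n\ge2$. Item $(iii)$ shows that Theorem~\ref{t:two} does not extend to three exponents. The three items follow from one convexity property.

\begin{proposition}\label{p:convex}
Let $D$ be nonconstant and $k>r_+$. Let $\ell_q(k)$ be the unique $\lambda>0$ such that $k_q^\lambda[r;D]=k$. Then $q\mapsto\ell_q(k)$ is strictly convex.
\end{proposition}

\section{Discussion}\label{s:discussion}

\paragraph{General conclusions.}
Suppose that $D$ is known and $r$ is not. Theorem~\ref{t:range} gives the exact worst-case error made by using the exponent $p$ when the true one is $q$. The error on persistence is bounded in terms of $D$, $p$ and $q$ alone. The relative error on the speed is $O(1/k_p^0)$ when $k_p^0$ is large. Near extinction it can be arbitrarily large, even if the two laws give the same ability of persistence.

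\paragraph{The roles of $r$ and $D$.}
The two coefficients play different parts. Knowing a nonconstant $D$ excludes no ranking of the speeds. Knowing $r$ may exclude some: if $3r_+<4r_-$, the Stratonovich law is never the slowest of the three classical laws.

\paragraph{Extensions.}
The growth rates built in Proposition~\ref{p:real} oscillate strongly and give small speeds. Under a bound on $r$, the range would be smaller, and we do not determine it. We also leave open the exact range for three or more exponents at fixed $D$, and the analogue of \eqref{eq:range} at fixed $r$.

\section{Proofs and technical lemmas}\label{s:proofs}

We will use the Poincar\'e-Miranda theorem \cite{Kul97}: a continuous map $F$ from a box $\prod_{i=1}^d[\alpha_i,\beta_i]$ to $\R^d$ has a zero if, for each $i$, $F_i\le0$ on the face $\{x_i=\alpha_i\}$ and $F_i\ge0$ on the face $\{x_i=\beta_i\}$.

\subsection{Two lemmas on periodic Sturm-Liouville equations}

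Let $m,s$ be positive periodic $\mcc^2$ functions, and let $V$ be continuous and periodic. We write the equation $(u'/s)'+Vmu=kmu$ as
\begin{equation}\label{eq:sys}
u'=sv,\qquad v'=(k-V)mu.
\end{equation}
We recall some facts from Floquet theory (see \cite{Eas73}). For each $\lambda\in\R$, there is a unique $k=K(\lambda)=K(\lambda;m,s,V)$ for which \eqref{eq:sys} has a solution with $u>0$ and $u(x+1)=e^\lambda u(x)$. The function $K$ is even and continuous, it is strictly increasing and unbounded on $[0,\infty)$, and
\begin{equation}\label{eq:ray}
K(0)=\max_{\beta\not\equiv0\text{ periodic}}\frac{\int\big(Vm\beta^2-(\beta')^2/s\big)}{\int m\beta^2}.
\end{equation}
Adding a constant to $V$ adds it to $K$. If $V\le\tilde V$ and $V\not\equiv\tilde V$, then $K(\lambda;m,s,V)<K(\lambda;m,s,\tilde V)$.

We denote by $\ell:[K(0),\infty)\to[0,\infty)$ the inverse of $K$. We define the speed $c=c(m,s,V)$ as in \eqref{eq:FG}. Thus $c=0$ if $K(0)\le0$, and otherwise
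\begin{equation}\label{eq:slow}
\frac1c=\max_{k>K(0)}\frac{\ell(k)}{k}.
\end{equation}
The substitution $u=D^q\psi$ and Proposition~\ref{p:BKR}~$(i)$ give
\begin{equation}\label{eq:ident}
k_q^\lambda[r;D]=K(\lambda;D^{-q},D^{q-1},r)=K(\lambda;1,1/D,r-h_q).
\end{equation}
If $\varphi$ is positive, periodic and $\mcc^2$, the classical identity $\varphi\,(D(\varphi\beta)')'=(D\varphi^2\beta')'+\varphi\beta\,(D\varphi')'$ gives
\begin{equation}\label{eq:gauge}
K\Big(\lambda;1,\frac1D,V-\frac{(D\varphi')'}{\varphi}\Big)=K\Big(\lambda;\varphi^2,\frac{1}{D\varphi^2},V\Big).
\end{equation}

The first lemma is a one-dimensional form of Nadin's formula \cite{Nad10}. We include a short proof.

\begin{lemma}\label{l:var}
For $k>K(0)$,
\begin{equation}\label{eq:var}
\ell(k)=\min_\beta\int\Big(\frac{(\beta')^2}{s}+(k-V)m\beta^2+\frac{s}{4\beta^2}\Big),
\end{equation}
where $\beta$ ranges over the positive periodic $\mcc^1$ functions. Moreover, $K$ is a convex function of $\lambda^2$, and
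\begin{align}
K(t\lambda)&\le(1-t^2)K(0)+t^2K(\lambda)&&\text{for }0\le t\le1,\label{eq:quad}\\
K(\lambda)&\ge\frac{\int Vm}{\int m}+\frac{\lambda^2}{\int m\int s}&&\text{for }\lambda\in\R,\label{eq:low}\\
\ell(k)&\ge\int\sqrt{(k-V)ms}&&\text{for }k\ge\max V.\label{eq:up}
\end{align}
\end{lemma}

\begin{proof}
Let $(u_\pm,v_\pm)$ solve \eqref{eq:sys} with $u_\pm>0$ and multipliers $e^{\pm\ell(k)}$. The functions $\zeta_\pm=v_\pm/u_\pm$ are periodic and satisfy
\[\zeta_\pm'+s\zeta_\pm^2=(k-V)m,\qquad \int s\zeta_\pm=\pm\ell(k).\]
Set $\zeta=(\zeta_++\zeta_-)/2$ and $\delta=(\zeta_+-\zeta_-)/2$. The Wronskian $2\delta u_+u_-$ is constant, and it is positive since $\int s\delta=\ell(k)>0$. We normalize it to $1$. As $(k-V)m=\zeta'+s\zeta^2+s\delta^2$, an integration by parts shows that the integral in \eqref{eq:var} equals
\[\ell(k)+\int\frac{(\beta'-s\zeta\beta)^2}{s}+\int s\Big(\delta\beta-\frac1{2\beta}\Big)^2.\]
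Both squares vanish for $\beta=\sqrt{u_+u_-}$. This proves \eqref{eq:var}.

Optimizing over the constant multiples of $\beta$ yields
\[\ell(k)^2=\min_\beta\Big(\int\frac{(\beta')^2}{s}+(k-V)m\beta^2\Big)\Big(\int\frac{s}{\beta^2}\Big).\]
So $\ell^2$ is a minimum of affine functions of $k$. It is therefore concave, and its inverse is convex, which gives \eqref{eq:quad}. The choice $\beta=1$ gives \eqref{eq:low}. The arithmetic-geometric mean inequality, applied to the last two terms of \eqref{eq:var}, gives \eqref{eq:up}. The endpoint cases follow by continuity.
\end{proof}

Being a convex and strictly increasing function of $\lambda^2$, $K$ is strictly convex in $\lambda$. Hence the minimizer in \eqref{eq:FG} is unique.

The second lemma is a standard fact of one-dimensional homogenization.

\begin{lemma}\label{l:cont}
Let $(m_\nu,s_\nu,V_\nu)$ and $(m,s,V)$ be as above. Assume that $m_\nu$ and $s_\nu$ lie between two fixed positive constants and converge weakly in $L^2(0,1)$ to $m$ and $s$, and that $V_\nu\to V$ uniformly. Then $K_\nu\to K$ locally uniformly and $c_\nu\to c$.
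\end{lemma}

\begin{proof}
Let $\lambda_\nu\to\lambda$. By \eqref{eq:low} and \eqref{eq:up}, the sequence $K_\nu(\lambda_\nu)$ is bounded. Let $k$ be the limit of a subsequence. Normalize the corresponding solutions by $|(u_\nu,v_\nu)(0)|=1$. By Gronwall's lemma, they are uniformly bounded and uniformly Lipschitz on bounded intervals. Along a further subsequence they converge locally uniformly, and we can pass to the limit in the integral form of \eqref{eq:sys}. The limit $(u,v)$ is a nonzero solution with $u\ge0$ and $u(x+1)=e^\lambda u(x)$. At a zero of $u$ we would have $v=u'/s=0$, which is impossible. So $u>0$ and $k=K(\lambda)$. This proves the first claim.

In all cases $c=\max\big(0,\inf_{\lambda>0}K(\lambda)/\lambda\big)$; when $K(0)=0$, this uses \eqref{eq:quad}. Hence $\limsup c_\nu\le c$, which is enough if $c=0$. If $c>0$, then $K(0)>0$. The bounds $K_\nu(\lambda)\ge K_\nu(0)$ and \eqref{eq:low} then keep the minimizers of $K_\nu(\lambda)/\lambda$ in a compact subset of $(0,\infty)$ for large $\nu$, so $c_\nu\to c$.
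\end{proof}

\subsection{Oscillating growth rates and proof of Proposition~\ref{p:real}}

\begin{lemma}\label{l:approx}
Fix $D$, the exponents $q_i$ and the points $x_j$. Let $\Theta$ be a compact metric space. Let $\rho_\theta$ be continuous periodic functions and $w(\theta)$ be weights, both depending continuously on $\theta\in\Theta$ for the uniform norm. Set $V_{i,\theta}=\rho_\theta-h_{q_i}$, assume that $b_i(\theta):=\max V_{i,\theta}>0$, and let
\[\Sigma_i(\theta):=\sup_{k\ge b_i(\theta)}\frac1k\sum_jw_j(\theta)\sqrt{k-V_{i,\theta}(x_j)}.\]
Let $0<\eps<\min_{i,\theta}b_i(\theta)$. For every large enough real $N$, there are smooth periodic functions $r_\theta$, continuous in $\theta$ for the uniform norm, such that for all $i$ and $\theta$,
\[\big|k_{q_i}^0[r_\theta;D]-b_i(\theta)\big|<\eps,\qquad\Big|\frac{1}{Nc_{q_i}^*[r_\theta;D]}-\Sigma_i(\theta)\Big|<\eps.\]
\end{lemma}

\begin{proof}
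The functions $V_{i,\theta}$ are uniformly bounded and equicontinuous. We drop the indices $i,\theta$ when this is harmless. All estimates are uniform in them.

\medskip\noindent\textbf{Step 1. Replace the points by a density.}
Let $P$ be a smooth positive periodic function with $\int P=1$, and set
\[\mu_\theta(x):=\sum_jw_j(\theta)P(x-x_j),\qquad \tilde\Sigma:=\sup_{k\ge b}\frac1k\int\mu\sqrt{k-V}.\]
For $k\ge b$ we have $|\sqrt{k-V(x)}-\sqrt{k-V(x_j)}|\le|V(x)-V(x_j)|^{1/2}$. So we can fix $P$, concentrated enough near $\Z$, such that $|\tilde\Sigma-\Sigma|<\eps/2$. The functions $\mu_\theta$ then lie between two positive constants.

\medskip\noindent\textbf{Step 2. Small diffusivity.}
Let $K_N$, $\ell_N$ and $c_N$ be associated with $(N\mu,N\mu,V)$. We claim that
\begin{equation}\label{eq:semi}
K_N(0)\to b\quad\text{and}\quad\frac1{Nc_N}\to\tilde\Sigma\qquad\text{as }N\to\infty.
\end{equation}
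This is the limit of slowly varying media of \cite{HNR11}. We prove it directly because we need uniformity.

Let $0<\delta<\frac12\min_{i,\theta}b_i(\theta)$. We have $V\ge b-\delta/2$ on an interval whose length depends only on $\delta$. In \eqref{eq:ray}, take a translate of a fixed bump function supported in this interval. The gradient term contributes $O(N^{-2})$, so $b-\delta\le K_N(0)\le b$ for large $N$. By \eqref{eq:slow} and \eqref{eq:up}, we have $1/(Nc_N)\ge\tilde\Sigma$.

For the upper bound, let $\tilde V$ be a mollification of $V$ with $|\tilde V-V|\le\delta$ and $|\tilde V'|\le C_\delta$. For $k>K_N(0)$, the function $G=k+3\delta-\tilde V$ satisfies
\[G\ge\delta,\qquad k-V\le G\le k+4\delta-V.\]
Take $\beta=(4G)^{-1/4}$ in \eqref{eq:var}. Its derivative is bounded independently of $k$ and $N$, and $G\beta^2+1/(4\beta^2)=\sqrt G$. Therefore
\[\ell_N(k)\le\frac{C'_\delta}{N}+N\int\mu\sqrt{k+4\delta-V}\le\frac{C'_\delta}{N}+N(k+4\delta)\tilde\Sigma.\]
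By \eqref{eq:slow},
\[\frac1{Nc_N}\le\frac{C'_\delta}{N^2(b-\delta)}+\Big(1+\frac{4\delta}{b-\delta}\Big)\tilde\Sigma.\]
Letting $N\to\infty$ and then $\delta\to0$ proves \eqref{eq:semi}.

\medskip\noindent\textbf{Step 3. Produce this diffusivity with a growth rate.}
Fix any $N$ so large that the errors in \eqref{eq:semi} are less than $\eps/4$ and that $N^2\mu_\theta^2D>1$ everywhere. For integers $\nu\ge1$, define
\[\chi_\theta:=\sqrt{1-(N^2\mu_\theta^2D)^{-2}},\qquad\varphi_{\theta,\nu}(x):=\sqrt{N\mu_\theta(x)\big(1+\chi_\theta(x)\cos2\pi\nu x\big)},\]
\[r_{\theta,\nu}:=\rho_\theta-\frac{(D\varphi_{\theta,\nu}')'}{\varphi_{\theta,\nu}}.\]
The values of $\chi_\theta$ stay in a compact subset of $(0,1)$. Hence $\varphi_{\theta,\nu}$ lies between two positive constants independent of $\theta$ and $\nu$, and it is continuous in $\theta$ for the $\mcc^2$ norm. By \eqref{eq:ident} and \eqref{eq:gauge}, for every $i$,
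\[k_{q_i}^\lambda[r_{\theta,\nu};D]=K\Big(\lambda;\varphi_{\theta,\nu}^2,\frac1{D\varphi_{\theta,\nu}^2},V_{i,\theta}\Big).\]
Recall that $\int(1+\chi\cos2\pi y)^{-1}dy=(1-\chi^2)^{-1/2}$ for a constant $\chi\in(0,1)$. Thus, if $\theta_\nu\to\theta$, we have the weak limits
\[\varphi_{\theta_\nu,\nu}^2\rightharpoonup N\mu_\theta,\qquad\frac1{D\varphi_{\theta_\nu,\nu}^2}\rightharpoonup\frac{1}{DN\mu_\theta\sqrt{1-\chi_\theta^2}}=N\mu_\theta.\]
By Lemma~\ref{l:cont} and the compactness of $\Theta$, $k_{q_i}^0[r_{\theta,\nu};D]\to K_N(0)$ and $c_{q_i}^*[r_{\theta,\nu};D]\to c_N$ uniformly in $\theta$. So the required inequalities hold for a fixed large $\nu$. The family $(r_{\theta,\nu})_\theta$ is compact for the uniform norm. By Lemma~\ref{l:cont} again, the inequalities remain true after convolution with a narrow enough smooth kernel, independent of $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:real}]
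By continuity and compactness, there is a closed cube $A\subset(0,\infty)^n$ centered at $a$ such that $(a)$ and $(b)$ hold for all $a'\in A$, with the same $y_i$ and $w(t)$. Choose a continuous periodic function $z\ge0$ with $z(x_j)=z_j$ and $z(y_i)=0$. For $\theta=(a',\sigma,t)$ in the box $\Theta=A\times[\frac12,2]\times[-1,1]^{n-1}$, set
\[\rho_\theta:=\min_l(a_l'+h_{q_l})-z,\qquad\hat w(\theta):=\frac{\sigma\,w(t)}{\tau_1S_1(a',w(t))}.\]
We have $\rho_\theta-h_{q_i}\le a_i'$, with equality at $y_i$. So Lemma~\ref{l:approx} applies to $\rho_\theta$ and $\hat w(\theta)$, with
\[b_i(\theta)=a_i',\qquad\Sigma_i(\theta)=S_i(a',\hat w(\theta)),\qquad\tau_1\Sigma_1(\theta)=\sigma.\]
The map
\[\theta\mapsto\Big((b_i-a_i)_{1\le i\le n},\ \tau_1\Sigma_1-1,\ (\tau_i\Sigma_i-\tau_1\Sigma_1)_{2\le i\le n}\Big)\]
satisfies the Poincar\'e-Miranda conditions on $\Theta$, with strict inequalities. Take $\eps$ small in Lemma~\ref{l:approx}, and $N=1/\gamma$ large. The conditions still hold when $b_i$ is replaced by $k_{q_i}^0[r_\theta;D]$ and $\Sigma_i$ by $\gamma/c_{q_i}^*[r_\theta;D]$. The new map is continuous by Lemma~\ref{l:cont}, so it has a zero $\theta$. The function $r_\theta$ has the required properties.
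\end{proof}

\subsection{Proof of Theorems~\ref{t:range} and~\ref{t:many}}

An elementary computation gives, for $0<x<y$,
\begin{equation}\label{eq:Phi}
\Phi(x,y)=\min_{0<t\le1}\Big(\frac xt+t(y-x)\Big)=\sup_{0<u<x}2\sqrt{u(y-u)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:range}, necessity]
Write $M=M_{p,q}$. We have $r-h_q\le r-h_p+M$, and the two sides are not identical. By \eqref{eq:ident}, $k_q^\lambda<k_p^\lambda+M$ for all $\lambda$. In particular $b<a+M$.

Let $\lambda$ be the minimizer for $c_p^*$ and let $k=k_p^\lambda\ge a$, so that $c_p^*=k/\lambda$. For $0<t\le1$, \eqref{eq:quad} gives
\begin{align*}
c_q^*\le\frac{k_q^{t\lambda}}{t\lambda}<\frac{(1-t^2)b+t^2(k+M)}{t\lambda}
&=c_p^*\Big(t+\frac{(1-t^2)b+t^2M}{tk}\Big)\\
&\le\frac{c_p^*}{a}\Big(\frac bt+t(a+M-b)\Big).
\end{align*}
By \eqref{eq:Phi}, $\tau<\Phi(b,a+M)/a$. Exchanging $p$ and $q$ gives the other two inequalities of \eqref{eq:range}.
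\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}, sufficiency]
Assume \eqref{eq:range}. We apply Proposition~\ref{p:real} with $(q_1,q_2)=(p,q)$, $(a_1,a_2)=(a,b)$ and $(\tau_1,\tau_2)=(1,\tau)$. Let $x_1$ and $x_2$ be a maximum point and a minimum point of $h_p-h_q$. The open sets $\{h_p-h_q<b-a\}$ and $\{h_p-h_q>b-a\}$ are nonempty, so $(a)$ holds.

By \eqref{eq:range} and \eqref{eq:Phi}, there is $u\in(0,b)$ such that $2\sqrt{u(a+M-u)}>a\tau$, where $M=M_{p,q}$. Take $z_1=b-u$. At $x_1$, the minimum in \eqref{eq:S} is reached for $l=2$. Hence $g_{21}=b-u$ and $g_{11}=a+M-u$. For the weight $w=(1,0)$, we get
\[S_2=\sup_{k\ge b}\frac{\sqrt{k-u}}{k}\le\frac1{2\sqrt u},\qquad S_1\ge\frac{\sqrt{a+M-u}}{a},\]
and so $\tau S_2<S_1$. Exchanging $p$ and $q$, and replacing $\tau$ by $1/\tau$, we find $z_2>0$ such that $\tau S_2>S_1$ for $w=(0,1)$. Thus $(b)$ holds with $w(t)=(1-t,1+t)$. Proposition~\ref{p:real} gives the result, with $c_p^*=\gamma$.
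\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:many}]
Assumptions $(a)$ and $(b)$ of Proposition~\ref{p:real} are open conditions on $(a,\tau)$. It is therefore enough to check them for $a_i=\kappa$ and $\tau_i=1$. We may assume that $q_1<\dots<q_n$.

\medskip\noindent\textbf{Step 1. Choice of the points.}
For $\omega\in\R$, let $\xi(\omega)$ be a maximum point of $D^{-\omega}D'$. At this point, $D'>0$ and $DD''=\omega(D')^2$. Hence $\xi:\R\to\R/\Z$ is injective, and
\[h_q(\xi(\omega))=B(\omega)\big((q-\omega)^2-\omega^2\big),\qquad B(\omega):=\frac{(D')^2}{4D}(\xi(\omega))>0.\]
Fix $\omega_0<q_1$. Let $x_0=\xi(\omega_0)$, let $x_j=\xi(q_j)$ for $1\le j\le n$, and let $x_{n+1}$ be a critical point of $D$. Then $(a)$ holds with $y_i=\xi(\omega_i)$, for any $\omega_i\ne q_i$ close enough to $q_i$.

Take $z_0=\dots=z_n=0$ and $z_{n+1}=Z$, with $Z$ large. Then $\sqrt{g_{i,n+1}}=\sqrt Z+O(Z^{-1/2})$, and
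\[\sqrt{g_{ij}}=\sqrt{B(q_j)}\,|q_i-q_j|\quad(1\le j\le n),\qquad\sqrt{g_{i0}}=\sqrt{B(\omega_0)}\,\Psi(q_i),\]
where $\Psi(q)=\sqrt{(q-\omega_0)^2-(q_1-\omega_0)^2}$. The function $\Psi$ is strictly concave on $[q_1,\infty)$.

\medskip\noindent\textbf{Step 2. Choice of the weights.}
For $t\in[-1,1]^{n-1}$, put $t_1=0$. Let $F_t$ be the piecewise affine function on $[q_1,q_n]$ which takes the value $t_i-T\Psi(q_i)$ at $q_i$. We fix $T>0$ so large that, for all $t$, its successive slopes satisfy $\sigma_1\le\dots\le\sigma_{n-1}$. Let $A^+$ and $A^-$ be the positive and negative parts of $(\sigma_1+\sigma_{n-1})/2$. Comparing slopes, we see that on $[q_1,q_n]$,
\[F_t(q)+C(t)=A^+|q-q_1|+A^-|q-q_n|+\sum_{j=2}^{n-1}\frac{\sigma_j-\sigma_{j-1}}2|q-q_j|\]
for some constant $C(t)$. This provides continuous functions $w_0(t),\dots,w_n(t)\ge0$, independent of $Z$, such that
\[\sum_{j=0}^nw_j(t)\sqrt{g_{ij}}=t_i+C(t),\qquad i=1,\dots,n.\]
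We complete them with $w_{n+1}=1$.

\medskip\noindent\textbf{Step 3. Conclusion.}
Let $W=\sum_jw_j(t)$, which is bounded, and
\[\Lambda_i:=\sum_{j=0}^{n+1}w_j(t)\sqrt{g_{ij}}=\sqrt Z+C(t)+t_i+O(Z^{-1/2}).\]
For $E\ge0$,
\[\sum_jw_j(t)\sqrt{E+g_{ij}}\le\Lambda_i+W\sqrt E\le\Lambda_i\frac{\kappa+E}{\kappa}+\frac{\kappa W^2}{4\Lambda_i}.\]
Hence $\Lambda_i\le\kappa S_i\le\Lambda_i+\kappa W^2/(4\Lambda_i)$. It follows that $\kappa(S_i-S_1)=t_i+O(Z^{-1/2})$ uniformly in $t$. So $(b)$ holds for large $Z$.
\end{proof}

\subsection{Proof of Theorems~\ref{t:two} and~\ref{t:box}}

\begin{proof}[Proof of Theorem~\ref{t:two}]
For a constant $D\equiv d$, the function $K(\lambda)=k_q^\lambda[r;d]$ does not depend on $q$. Since $r_+>0$, \eqref{eq:ray} shows that $K(0)>0$ for all small $d$. For such $d$, let $\lambda_*$ be the minimizer in \eqref{eq:FG}. For $\lambda\ge0$, let $u_\pm$ be positive solutions of $du''+ru=K(\lambda)u$ with multipliers $e^{\pm\lambda}$. The product $\Pi_\lambda=u_+u_-$ is periodic, and we normalize it by $\int\Pi_\lambda=1$. The function $\Pi_0$ is the square of a periodic principal eigenfunction, so it is nonconstant because $r$ is.

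\medskip\noindent\textbf{Step 1. Except for at most one $d$, $\Pi_0''$ and $\Pi_{\lambda_*}''$ are linearly independent.}
We have $d\Pi_\lambda''=2(K(\lambda)-r)\Pi_\lambda+2du_+'u_-'$ and $d(u_+'u_-')'=(K(\lambda)-r)\Pi_\lambda'$. This gives the classical third-order equation for products of solutions, in the sense of distributions:
\begin{equation}\label{eq:third}
\mathcal T\Pi_\lambda=4K(\lambda)\Pi_\lambda',\qquad\text{where }\ \mathcal T\Pi:=d\Pi'''+2(r\Pi)'+2r\Pi'.
\end{equation}
Suppose that $\Pi_0''$ and $\Pi_{\lambda_*}''$ are dependent. By periodicity, $\Pi_{\lambda_*}=A_1\Pi_0+A_0$ with $(A_0,A_1)\ne(0,0)$. Since $\mathcal T1=2r'$, \eqref{eq:third} yields
\[A_0\,r'=2A_1\big(K(\lambda_*)-K(0)\big)\Pi_0'.\]
Both $r$ and $\Pi_0$ are nonconstant, and $K(\lambda_*)>K(0)$. So $A_0$ and $A_1$ are both nonzero, and $\Pi_0$ is a nonconstant affine function of $r$. In particular $r\in\mcc^2$. We have $\mathcal Tr=(dr''+3r^2)'$, so \eqref{eq:third} with $\lambda=0$ shows that $dr''+3r^2$ is an affine function of $r$.

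If this happened for two values of $d$, we could eliminate $r''$, and $r^2$ would be an affine function of $r$. This is impossible, as $r$ takes infinitely many values. We now fix $d$ such that $K(0)>0$ and independence holds.

\medskip\noindent\textbf{Step 2. Perturbation.}
By Step 1, there are smooth periodic $\eta_1,\eta_2$ such that the matrix $\big(\int\eta_j''\Pi_\lambda\big)$, indexed by $j\in\{1,2\}$ and $\lambda\in\{0,\lambda_*\}$, is invertible. Let $D_t=d+t_1\eta_1+t_2\eta_2$ for $t$ near $0\in\R^2$. The associated function $h_q$ is $-\frac q2(t_1\eta_1''+t_2\eta_2'')+O(|t|^2)$.

The eigenvalue $k_q^\lambda[r;D_t]=k_0^\lambda[r-h_q;D_t]$ is algebraically simple. It is therefore smooth in $(\lambda,t)$, and its derivative is obtained by pairing the derivative of the operator with the direct and adjoint eigenfunctions \cite[Chapter VII]{Kat}. At $t=0$ these are $e^{\lambda x}u_-$ and $e^{-\lambda x}u_+$, whose product is $\Pi_\lambda$. The operators for $q$ and for $p$ differ only through $h_q$ and $h_p$. Hence
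\[\partial_{t_j}\big(k_q^\lambda[r;D_t]-k_p^\lambda[r;D_t]\big)\Big|_{t=0}=\frac{q-p}2\int\eta_j''\Pi_\lambda.\]
For small $t$, the minimizer in \eqref{eq:FG} is unique and stays in a compact subset of $(0,\infty)$. So it is continuous in $t$, the speeds are of class $\mcc^1$ in $t$, and
\[\partial_{t_j}\big(c_q^*[r;D_t]-c_p^*[r;D_t]\big)\Big|_{t=0}=\frac{q-p}{2\lambda_*}\int\eta_j''\Pi_{\lambda_*}.\]
The map $t\mapsto(k_q^0-k_p^0,c_q^*-c_p^*)$ vanishes at $0$ and has an invertible differential there. The inverse function theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:box}]
For a constant growth rate, $k_q^0$ equals that constant. Strict monotonicity in $r$ thus gives $r_-<k_q^0[r;D]<r_+$.

Conversely, let $a\in(r_-,r_+)^n$. Choose $2n$ distinct points $x_i^\pm\in(0,1)$ with $r(x_i^-)<a_i<r(x_i^+)$. For $T>0$ and $t\in[-1,1]^n$, set $L_i=e^{-Tq_i^2/2}$ and
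\[J_i(t):=\Big[x_i^+,x_i^++\frac{1+t_i}2L_i\Big]\cup\Big[x_i^-,x_i^-+\frac{1-t_i}2L_i\Big].\]
Since $q_i\ne0$, these $2n$ intervals are disjoint and contained in $(0,1)$ for large $T$. Let $D_t$ be the periodic function equal to $e^{-Tq_j}$ on $J_j(t)$ for each $j$, and to $1$ on the rest of $[0,1]$. Then
\[\int_{J_j(t)}D_t^{-q_i}=e^{Tq_i^2/2}\,e^{-T(q_i-q_j)^2/2},\]
while the rest of $[0,1]$ contributes at most $1$. The term $j=i$ dominates as $T\to\infty$. Hence, uniformly in $t$,
\[R_i(t):=\frac{\int rD_t^{-q_i}}{\int D_t^{-q_i}}\longrightarrow\frac{1+t_i}2\,r(x_i^+)+\frac{1-t_i}2\,r(x_i^-).\]
We fix $T$ such that, for all $i$,
\begin{equation}\label{eq:faces}
R_i(t)<a_i\ \text{ if }t_i=-1,\qquad R_i(t)>a_i\ \text{ if }t_i=1.
\end{equation}
The functions $D_t$ lie between two positive constants and are continuous in $t$ for the $L^1$ norm. So \eqref{eq:faces} remains true after convolution with a narrow enough smooth probability kernel, independent of $t$. From now on, $D_t$ and $R_i(t)$ refer to these smooth functions.

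By Lemma~\ref{l:cont}, $k_q^0[r;BD_t]$ and $c_q^*[r;BD_t]$ are continuous in $t$. By \eqref{eq:ray} and \eqref{eq:ident}, $k_q^0[r;BD_t]$ is nonincreasing in $B$. Proposition~\ref{p:BKR}~$(ii)$ and Dini's theorem then give
\[k_{q_i}^0[r;BD_t]\to R_i(t),\qquad k_0^0[r;BD_t]\to\bar r\qquad\text{as }B\to\infty,\]
uniformly in $t$. For large $B$, the Poincar\'e-Miranda theorem applies to $t\mapsto(k_{q_i}^0-a_i)_i$, which proves $(i)$. It also applies to $t\mapsto(k_{q_i}^0-k_0^0+\bar r-a_i)_i$, which proves $(ii)$.

For $(iii)$, take $a=0$ and let $\gamma_1,\dots,\gamma_n>0$. On the face $t_i=-1$ and for large $B$, we have $k_{q_i}^0<0$, so $c_{q_i}^*=0<\gamma_i$. On the face $t_i=1$, \eqref{eq:low} gives
\[c_{q_i}^*[r;BD_t]\ge2\bigg(\frac{B\,R_i(t)}{\int D_t^{-q_i}\int D_t^{q_i-1}}\bigg)^{1/2},\]
which exceeds $\gamma_i$ on the whole face for large $B$. Hence $t\mapsto(c_{q_i}^*[r;BD_t]-\gamma_i)_i$ has a zero.
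\end{proof}

\subsection{Proof of Proposition~\ref{p:convex} and Theorem~\ref{t:rigid}}

The next argument adapts to the system \eqref{eq:sys} the idea behind Kingman's theorem on the log-convexity of the spectral radius of positive matrices \cite{Kin61}.

\begin{proof}[Proof of Proposition~\ref{p:convex}]
Let $q=(1-\theta)q_0+\theta q_1$, with $q_0\ne q_1$ and $0<\theta<1$. For $j=0,1$, let $(u_j,v_j)$ solve
\[u_j'=D^{q_j-1}v_j,\qquad v_j'=(k-r)D^{-q_j}u_j,\]
with $u_j>0$ and multiplier $e^{\ell_{q_j}(k)}$. The function $v_j$ is increasing and tends to $0$ at $-\infty$, so $v_j>0$. Set $U=u_0^{1-\theta}u_1^\theta$ and $W=v_0^{1-\theta}v_1^\theta$. The weighted arithmetic-geometric mean inequality, applied to $U'/U$ and to $W'/W$, gives
\begin{equation}\label{eq:super}
U'\ge D^{q-1}W,\qquad W'\ge(k-r)D^{-q}U.
\end{equation}
Let $(u,v)$ solve the system for the exponent $q$, with $u>0$ and multiplier $e^{-\ell_q(k)}$. Then $v$ is increasing and tends to $0$ at $+\infty$, so $v<0$. The function $J=Wu-Uv$ is positive, and
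\[J'=\big(W'-(k-r)D^{-q}U\big)u-\big(U'-D^{q-1}W\big)v\ge0.\]
Moreover $J(x+1)=e^{\Delta}J(x)$, with $\Delta=(1-\theta)\ell_{q_0}(k)+\theta\ell_{q_1}(k)-\ell_q(k)$. Hence $\Delta\ge0$.

If $\Delta=0$, then $J$ is constant, and both inequalities in \eqref{eq:super} are equalities. This forces $u_0'/u_0=u_1'/u_1$ and $v_0'/v_0=v_1'/v_1$. So $u_0/u_1$ and $v_0/v_1$ are constant, and so is $D^{q_0-q_1}=u_0'v_1/(u_1'v_0)$. This contradicts the assumption on $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Let $q=(1-\theta)q_0+\theta q_1$ as above, and let $k_*$ be the maximizer in \eqref{eq:slow} for the exponent $q$. If $k_*>r_+$, then Proposition~\ref{p:convex} gives
\begin{equation}\label{eq:conv}
\frac1{c_q^*}=\frac{\ell_q(k_*)}{k_*}<(1-\theta)\frac{\ell_{q_0}(k_*)}{k_*}+\theta\frac{\ell_{q_1}(k_*)}{k_*}\le\frac{1-\theta}{c_{q_0}^*}+\frac{\theta}{c_{q_1}^*}.
\end{equation}

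$(i)$ For constant $r$, we have $k_*>k_q^0=r_+$, so \eqref{eq:conv} always holds. By Proposition~\ref{p:BKR}~$(iii)$, the strictly convex function $q\mapsto1/c_q^*$ is symmetric about $1/2$. It is therefore a strictly increasing function of $|q-\frac12|$.

$(ii)$ Since $k_p^\lambda[0;D]\ge0$, we have $k_p^\lambda[r_+;D]\le(r_+/r_-)\,k_p^\lambda[r_-;D]$. By $(i)$ and monotonicity in $r$,
\[c_q^*[r;D]\le c_q^*[r_+;D]\le c_p^*[r_+;D]\le\frac{r_+}{r_-}c_p^*[r_-;D]\le\frac{r_+}{r_-}c_p^*[r;D].\]

$(iii)$ By \eqref{eq:conv}, it suffices to show that $k_*>r_+$ for the exponent $1/2$. In this case $m=s=D^{-1/2}$. Let $L=\int D^{-1/2}$. For constant $V$, the solution $u=\exp\big(\frac\lambda L\int_0^xs\big)$ shows that $K(\lambda)=V+\lambda^2/L^2$. Hence
\[r_-+\frac{\lambda^2}{L^2}\le k_{1/2}^\lambda[r;D]\le r_++\frac{\lambda^2}{L^2},\qquad\text{so that}\qquad\frac{k_*}{L\sqrt{k_*-r_-}}\le c_{1/2}^*\le\frac{2\sqrt{r_+}}{L}.\]
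It follows that $(2r_+-k_*)^2\le4r_+(r_+-r_-)<r_+^2$, and therefore $k_*>r_+$.
\end{proof}

\end{document}
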